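\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Pt}{\mathcal{P}_2}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}

\title[Semigeostrophic equations with free upper boundary]{A short existence proof for the semigeostrophic equations in physical space with free upper boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cheng's existence theorems for weak and for relaxed Lagrangian solutions of the 3-d incompressible semigeostrophic system with free upper boundary. Both are obtained from the limit of a single explicit time-stepping scheme. The scheme needs no smoothing, because for convex $R$ the step $y\mapsto y-\tau J\nabla R(y)$ does not increase densities. The same limit gives measure-valued solutions in dual space. For weak Lagrangian solutions, the initial dual density need only be in $L^1$.
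\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The semigeostrophic (SG) equations describe a rotating stratified fluid on scales where the Coriolis force nearly balances the pressure gradient. Weak solutions in dual variables were constructed by Benamou and Brenier \cite{BB} for a rigid container and by Cullen and Gangbo \cite{CG} for the shallow water model. Loeper \cite{Lo} studied measure-valued solutions. Cullen and Feldman \cite{CF} used Ambrosio's theory of $BV$ vector fields \cite{A} to obtain Lagrangian solutions in the physical variables when the dual density is in $L^q$, $q>1$. This was extended to $q=1$ by Faria, Lopes Filho and Nussenzveig Lopes \cite{FLN}. Feldman and Tudorascu \cite{FT1,FT2} weakened the notion of solution so as to admit singular dual measures.

For a three-dimensional fluid with free upper boundary, the dual problem was treated in \cite{CGKP} through the Hamiltonian ODEs of \cite{AG}. Cheng then proved the existence in physical space of weak Lagrangian solutions \cite[Theorem 3.9]{Ch} and of relaxed Lagrangian solutions \cite[Theorem 4.6]{Ch}. The later paper \cite{CKPW} treats the dual problem concisely by quoting Cheng's analysis of the energy together with \cite{AG}. We know of no other proof of the two theorems in physical space. Our purpose is to give a simpler one.

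Let $\Omega_2\subset\R^2$ be open, bounded and convex, and write $x=(x',x_3)$. The fluid occupies
\[
\Omega_h=\{x:\ x'\in\Omega_2,\ 0<x_3<h(t,x')\},
\]
and $\sigma_h$ denotes the indicator function of this set. Put $Q(x)=\frac12|x'|^2$. In terms of the velocity $\mathbf u$ and the modified pressure $P$, which is the pressure plus $Q$, the system is
\begin{equation}\label{SG}
\begin{cases}
(\partial_t+\mathbf u\cdot\nabla)\nabla P=J(\nabla P-x)&\text{in }\Omega_h,\\
\partial_t\sigma_h+\nabla\cdot(\mathbf u\,\sigma_h)=0&\text{in }\R^3,\\
P=Q&\text{on }\{x_3=h\},
\end{cases}
\qquad
J=\begin{pmatrix}0&-1&0\\1&0&0\\0&0&0\end{pmatrix}.
\end{equation}
The second line combines incompressibility with the kinematic boundary conditions. The density $-\partial_3P$ is assumed to lie in $[\delta,1/\delta]$ for a fixed $\delta\in(0,1]$. Thus the dual measure $\nu=\nabla P_\sharp\sigma_h$ is carried by $\Lambda=\R^2\times[-\frac1\delta,-\delta]$.

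Cullen's stability principle asks that $P$ be convex, and that $h$ and the plan $(\id\times\nabla P)_\sharp\sigma_h$ minimize the geostrophic energy
\begin{equation}\label{energy}
E_\nu(h,\gamma)=\int c\,d\gamma,\qquad c(x,y)=\tfrac12|x'-y'|^2-x_3y_3=Q(x)+Q(y)-x\cdot y.
\end{equation}
The minimum is over the class $\mathcal M_\nu$ of pairs $(h,\gamma)$ in which $h\ge0$ is continuous, $\int h=1$, and $\gamma$ has marginals $\sigma_h$ and $\nu$. Formally, with $P^*$ the Legendre transform of $P$,
\begin{equation}\label{dual}
\partial_t\nu+\nabla\cdot\big(\nu J(y-\nabla P^*)\big)=0.
\end{equation}

The proof in \cite{Ch} analyzes a dual variational problem twice, for bounded and for unbounded support, and selects a maximizer by repeated conjugation. It then solves \eqref{dual} by a mollified scheme and applies the stability theorem for $BV$ flows. A second approximation, of the initial data, leads to relaxed solutions. We replace these steps as follows.

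\begin{enumerate}[(1)]
\item We extend the pressure by zero above the fluid. One tangent plane inequality then bounds the height, and one identity gives minimality and uniqueness. The only variational problem we have to solve is finite-dimensional. All $\nu$ with finite second moment are treated together.
\item We move a particle with physical position $X$ and dual position $Y$ by the explicit step $Y\mapsto e^{\tau J}(Y-\tau JX)$. This makes sense for singular measures. By convexity it never increases the density of an absolutely continuous measure, so nothing has to be regularized.
\item Each particle keeps its initial position as a label. The limit equation is linear in the joint law of label, position and dual position. A relaxed solution is a marginal of this law. A weak Lagrangian solution is obtained by cutting the law into pieces of bounded density.
\end{enumerate}

Several ingredients are borrowed. The definitions are those of \cite{Ch}, which follow \cite{CF,FT2}. The function $\max(P,Q)$ also appears in \cite{Ch}, and our finite-dimensional functional is a discrete form of the dual functional there. Our uniqueness argument is the usual one of optimal transport \cite{Br}, in the setting of partial transport \cite{CMc}. The finite-dimensional method goes back to \cite{AHA}; see \cite{BEPW} for SG in a rigid container and \cite{Le} for free surfaces. An explicit Euler scheme for an entropic regularization of SG is analyzed in \cite{CaM}. The Jacobian computation behind (2) is the familiar reason why Euler's method makes an oscillator spiral outwards, but we have not seen it used for SG. The passage from the dual flow to the physical flow is that of \cite{CF}.

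No result of \cite{Ch} is used. Apart from textbook facts on measures \cite{AGS} and convex functions \cite{EG,Ro}, we quote only Ambrosio's theorem on linear transport. It is also used in \cite{CF,Ch}, and we do not need it for relaxed solutions.

We fix some notation. Let $\Omega_\infty=\Omega_2\times[0,\infty)$, $\Omega_H=\Omega_2\times[0,H]$ and $\Lambda_D=\{y\in\Lambda:|y'|\le D\}$. Set
\[
A=\Leb^2(\Omega_2),\qquad d=\operatorname{diam}\Omega_2,\qquad a=\sup_{\Omega_2}|x'|.
\]
The horizontal gradient is $\nabla_2$. We write $\Pt(\Lambda)$ for the probability measures on $\Lambda$ with $M_2(\nu)=\int|y|^2d\nu<\infty$, and $W_2$ for the Wasserstein distance. We do not distinguish a density from the measure it defines. Gradients of convex functions are given a fixed value where they do not exist.

The plan is as follows. Section 2 treats the energy and the time-stepping scheme. Weak Lagrangian solutions are constructed in Section 3, see Theorem \ref{main1}. Relaxed solutions and measure-valued dual solutions are constructed in Section 4, see Theorem \ref{main2} and Corollary \ref{dualsol}.

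\section{The functional $E_\nu(h,\gamma)$ and time stepping}

\subsection{The minimizer and its stability}

\begin{defn}
A \emph{potential} is a convex function $P:\Omega_\infty\to\R$ whose difference quotients in $x_3$ lie in $[-\frac1\delta,-\delta]$. Its \emph{height} and \emph{pressure} are
\[
h(x')=\min\{s\ge0:\ P(x',s)\le Q(x')\},\qquad p=(P-Q)_+.
\]
Its \emph{plan} is $\gamma=(\id\times\nabla P)_\sharp\sigma_h$ and its \emph{dual measure} is $\nu=\nabla P_\sharp\sigma_h$. We call $P$ \emph{normalized} if $P=Q+\delta(h-x_3)$ wherever $x_3\ge h$.
\end{defn}

A potential is continuous and strictly decreasing in $x_3$. Hence $h$ is continuous and $\Omega_h=\{x_3>0,\ p>0\}$ is open. The function $Q+p=\max(P,Q)$ is convex, and $p\le(h-x_3)_+/\delta$. A normalized potential satisfies $P(x',h(x'))=Q(x')$ for all $x'$, including those with $h(x')=0$.

\begin{lem}\label{normal}
If $p$ is the pressure of a potential $P$, there is exactly one normalized potential with pressure $p$, namely
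\begin{equation}\label{ext}
\tilde P(x)=Q(x)+\min_{0\le s\le x_3}\{p(x',s)-\delta(x_3-s)\}.
\end{equation}
It equals $\max(P,Q)$ on $\{x_3\le h\}$, and has the same height and plan as $P$.
\end{lem}

\begin{proof}
The function $s\mapsto p(x',s)+\delta s$ is nonincreasing on $[0,h]$ and increasing afterwards. So $\tilde P=Q+p$ for $x_3\le h$, and $\tilde P=Q+\delta(h-x_3)$ for $x_3\ge h$. These formulas give the bounds on the vertical slopes, and any normalized potential with pressure $p$ must satisfy them. Finally, $\tilde P$ is convex because it is the minimum over $s$ of $\max(P,Q)(x',s)-\delta(x_3-s)$, a convex function on the convex set $\{(x,s):0\le s\le x_3\}$.
\end{proof}

\begin{lem}\label{height}
Let $P$ be a potential with $\int h=1$. Then
\begin{equation}\label{hbound}
x_3\le\frac1A+\frac d\delta\big(a+|\nabla_2P(x)|\big)\qquad\text{for a.e. }x\in\Omega_h.
\end{equation}
Consequently $\int_{\Omega_2}h^3=3\int_{\Omega_h}x_3^2\le C(1+M_2(\nu))$, with $C=C(\Omega_2,\delta)$.
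\end{lem}

\begin{proof}
Choose $z=(z',h(z'))$ with $h(z')\le1/A$. If $x\in\Omega_h$ and $y=\nabla P(x)$, then
\[
Q(x)+y\cdot(z-x)\le P(x)+y\cdot(z-x)\le P(z)\le Q(z).
\]
Hence $|y_3|(x_3-z_3)\le Q(z)-Q(x)+y'\cdot(x'-z')\le d(a+|y'|)$. Now use $|y_3|\ge\delta$.
\end{proof}

\begin{lem}\label{unique}
Let $P$ be a potential with dual measure $\nu\in\Pt(\Lambda)$. Then $(h,\gamma)$ is the only minimizer of $E_\nu$ in $\mathcal M_\nu$. Every potential with dual measure $\nu$ has the same pressure as $P$.
\end{lem}

\begin{proof}
By Lemma \ref{height}, $E_\nu(h,\gamma)$ and $\int p$ are finite. Let $(\bar h,\bar\gamma)\in\mathcal M_\nu$. Gluing the two plans along $\nu$, we get random variables such that $(X,Y)$ has law $\gamma$ and $(\bar X,Y)$ has law $\bar\gamma$. Put $U=Q+p$, so that $Y=\nabla U(X)$. Then
\[
c(\bar X,Y)-c(X,Y)=\big[U(\bar X)-U(X)-Y\cdot(\bar X-X)\big]+p(X)-p(\bar X).
\]
Taking expectations gives
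\[
E_\nu(\bar h,\bar\gamma)-E_\nu(h,\gamma)=\Ex\big[U(\bar X)-U(X)-Y\cdot(\bar X-X)\big]+\int_{\Omega_h\setminus\Omega_{\bar h}}p\,dx.
\]
Both terms on the right are nonnegative. If the second vanishes, then $h\le\bar h$, so $h=\bar h$ because the integrals agree. If the first vanishes too, then $Y\in\partial U(\bar X)$ almost surely. Thus $Y=\nabla P(\bar X)$ almost surely, and $\bar\gamma=\gamma$.

Two potentials with dual measure $\nu$ therefore have the same height, and the same gradient a.e.\ in $\Omega_h$. Their pressures have the same gradient a.e.\ and both vanish above $h$, so they coincide.
\end{proof}

\begin{thm}\label{static}
Each $\nu\in\Pt(\Lambda)$ is the dual measure of exactly one normalized potential $P_\nu$. Denote its height and plan by $h_\nu$ and $\gamma_\nu$. Suppose that $\nu_n\to\nu$ narrowly and $\sup_nM_2(\nu_n)<\infty$. Then, writing $P_n=P_{\nu_n}$, $P=P_\nu$ and so on,
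\begin{enumerate}[(i)]
\item $P_n\to P$ locally uniformly on $\Omega_\infty$, and $\nabla P_n\to\nabla P$ a.e.;
\item $h_n\to h$ pointwise and in $L^2(\Omega_2)$;
\item $\gamma_n\to\gamma$ narrowly, and $\xi(P_n,\nabla P_n)\sigma_{h_n}\to\xi(P,\nabla P)\sigma_h$ in $L^1(\Omega_\infty)$ for every $\xi\in C_b(\R\times\R^3)$.
\end{enumerate}
\end{thm}

\begin{proof}
Uniqueness follows from Lemmas \ref{normal} and \ref{unique}.

\emph{Step 1: compactness.} Let $P_n$ be normalized potentials whose dual measures $\nu_n$ are as in the statement. Since $|P_n-Q|\le|h_n-x_3|/\delta$ and $\int h_n=1$, the convex functions $P_n$ are bounded in $L^1(\Omega_H)$ for every $H$. A subsequence therefore converges locally uniformly in the interior of $\Omega_\infty$, with a.e.\ convergence of the gradients (\cite[Section 6.3]{EG}, \cite[Theorem 24.5]{Ro}). The bound on the vertical slopes extends the convergence to $x_3=0$.

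The limit $P$ is a potential with $P(\cdot,0)\ge Q$. Its height $h$ thus satisfies $P(x',h)=Q(x')=P_n(x',h_n)$, and
\[
\delta|h_n-h|\le|P_n(x',h)-P_n(x',h_n)|=|P_n(x',h)-P(x',h)|\to0.
\]
It follows that $P$ is normalized. The $L^3$ bound of Lemma \ref{height} gives $h_n\to h$ in $L^2$, and so $\sigma_{h_n}\to\sigma_h$ in $L^1$. Dominated convergence now gives (iii). In particular, $P$ has dual measure $\nu$.

\emph{Step 2: finite support.} Let $\nu=\sum_{i=1}^Nm_i\delta_{y_i}$, with $m_i>0$ and distinct $y_i\in\Lambda$. For $r\in\R^N$ put
\[
P^r(x)=\max_i(x\cdot y_i-r_i),\qquad G(r)=\sum_im_ir_i+\int_{\Omega_\infty}(P^r-Q)_+\,dx.
\]
The integrand is Lipschitz in $r$ and vanishes for large $x_3$, locally uniformly in $r$. For fixed $r$ and a.e.\ $x$, the numbers $Q(x)$ and $x\cdot y_i-r_i$ are all distinct. So $G$ is continuous and
\[
\partial_iG(r)=m_i-\Leb^3\{P^r>Q,\ \nabla P^r=y_i\}.
\]
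Let $s=\min_ir_i$. On $\Omega_2\times[0,2/A]$, which has volume $2$, we have $P^r-Q\ge-s-C$ with $C$ independent of $r$. Hence
\[
G(r)\ge\sum_im_i(r_i-s)+|s|-2C.
\]
Thus $G$ attains its minimum. At a minimum point the potential $P^r$ has dual measure $\nu$, and we normalize it by Lemma \ref{normal}.

\emph{Step 3.} Any $\nu\in\Pt(\Lambda)$ is a narrow limit of finitely supported measures on $\Lambda$ with bounded second moments. So Steps 1 and 2 give existence. By uniqueness, the whole sequence converges in Step 1.
\end{proof}

\begin{cor}\label{bounded}
Let $H>\frac1A+\frac d\delta(a+D)$. For $\nu$ supported in $\Lambda_D$ we have $h_\nu<H$, and $h_\nu$, $P_\nu$ are bounded in $W^{1,\infty}(\Omega_2)$, $W^{1,\infty}(\Omega_H)$ independently of $\nu$. If such measures converge narrowly, then their heights converge uniformly, and their potentials converge uniformly on $\Omega_H$ and in $W^{1,r}(\Omega_H)$ for all $r<\infty$.
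\end{cor}

\begin{proof}
The bound on $h_\nu$ follows from \eqref{hbound}, and $|P_\nu-Q|\le H/\delta$ on $\Omega_H$. Since $|\nabla_2p|\le a+D$ a.e.\ and $\Omega_2$ is convex, each $p(\cdot,s)$ is $(a+D)$-Lipschitz. By \eqref{ext}, so are $P_\nu(\cdot,x_3)-Q$ and $\delta h_\nu=\min_{s\ge0}(p(\cdot,s)+\delta s)$. The convergence follows from these bounds and Theorem \ref{static}.
\end{proof}

In the situation of the corollary we define
\begin{equation}\label{R}
R_\nu(y)=\sup_{x\in\Omega_H}\big(x\cdot y-P_\nu(x)\big),\qquad y\in\R^3.
\end{equation}
This is a convex function with subgradients in $\bar\Omega_H$. For $\gamma_\nu$-a.e.\ $(x,y)$ we have $y=\nabla P_\nu(x)$, and therefore $x\in\partial R_\nu(y)$.

\subsection{Time stepping}

The following lemma takes the place of mollification.

\begin{lem}\label{volume}
Let $R:\R^3\to\R$ be convex, let $\tau>0$, and put $S(y)=y-\tau J\nabla R(y)$. Then $S_\sharp\Leb^3\le\Leb^3$.
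\end{lem}

\begin{proof}
Suppose first that $R$ is smooth and strictly convex. If $S(y)=S(z)$, then $y-z=\tau J(\nabla R(y)-\nabla R(z))$. As $J$ is antisymmetric, $(y-z)\cdot(\nabla R(y)-\nabla R(z))=0$, which forces $y=z$. So $S$ is injective. Moreover
\[
\det DS=1+\tau^2\big(\partial_{11}R\,\partial_{22}R-(\partial_{12}R)^2\big)\ge1.
\]
A change of variables gives $\int g\circ S\le\int g$ for all nonnegative $g\in C_c(\R^3)$. For general $R$, apply this to $R*j_\varepsilon+\varepsilon|y|^2$, where $j_\varepsilon$ is a standard mollifier, and use Fatou's lemma.
\end{proof}

In the next theorem, $x$ is the initial position of a particle, $\hat x$ is its position at time $t$, and $y$ is its dual position at time $t$.

\begin{thm}\label{scheme}
Let $\nu_0\in\Pt(\Lambda)$ and $T>0$. There are a $W_2$-Lipschitz curve $(\nu_t)_{0\le t\le T}$ in $\Pt(\Lambda)$ starting at $\nu_0$, and a measure $\pi$ in the variables $(t,x,\hat x,y)\in[0,T]\times(\R^3)^3$, with the following properties. Write $P_t,h_t,\gamma_t$ for $P_{\nu_t},h_{\nu_t},\gamma_{\nu_t}$.
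\begin{enumerate}[(i)]
\item The $(t,x)$-marginal of $\pi$ is $\sigma_{h_0}\,dt$, and the $(t,\hat x,y)$-marginal is $\gamma_t\,dt$.
\item For every $\phi(t,x,y)$ in $C_c^1([0,T)\times\R^3\times\R^3)$,
\begin{equation}\label{master}
\int\big[\partial_t\phi+J(y-\hat x)\cdot\nabla_y\phi\big]\,d\pi+\int_{\Omega_{h_0}}\phi(0,x,\nabla P_0(x))\,dx=0.
\end{equation}
The same holds for $\phi=w(x)\zeta(t,y)$, with $w$ bounded and Borel and $\zeta\in C_c^1([0,T)\times\R^3)$.
\item If $\nu_0$ is supported in $\Lambda_L$, then every $\nu_t$ is supported in $\Lambda_{L+aT}$.
\item Suppose that $\nu_0$ is compactly supported and absolutely continuous. If $w\ge0$ is a bounded Borel function with $\nabla P_{0\sharp}(w\sigma_{h_0})\le m\Leb^3$, then the $(t,y)$-marginal of $w(x)\pi$ is at most $m\Leb^4$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the scheme.} Let $\tau=T/n$. We construct random variables $(X_k,Y_k)$ for $0\le k\le n$. Let $(X_0,Y_0)$ have law $\gamma_{\nu_0}$. Given $(X_k,Y_k)$, set
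\begin{equation}\label{step}
Y_{k+1}=e^{\tau J}(Y_k-\tau JX_k),
\end{equation}
and let $\mu_{k+1}$ be the law of $Y_{k+1}$. Then draw $X_{k+1}$ from the conditional law of $\gamma_{\mu_{k+1}}$ given $y=Y_{k+1}$, so that $(X_{k+1},Y_{k+1})$ has law $\gamma_{\mu_{k+1}}$.

The matrix $e^{\tau J}$ is a rotation about the vertical axis, and $JX_k$ is horizontal with $|JX_k|\le a$. So the third component of $Y_k$ never changes, and $|Y_k'|\le|Y_0'|+ak\tau$. In particular $\mu_{k+1}\in\Pt(\Lambda)$, as the construction requires. With $V=|Y_0|+a(T+1)$, which is square integrable, we have
\begin{equation}\label{incr}
|Y_k|\le V,\qquad|Y_{k+1}-Y_k|\le\tau V,\qquad|Y_{k+1}-Y_k-\tau J(Y_k-X_k)|\le\tau^2V.
\end{equation}

\emph{Step 2: the limit.} Put $(X^n_t,Y^n_t)=(X_k,Y_k)$ with $k=\lfloor t/\tau\rfloor$, and let $\nu^n_t$ be the law of $Y_t^n$. By \eqref{incr} the second moments are uniformly bounded, and
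\[
W_2(\nu^n_s,\nu^n_t)\le\|V\|_{L^2}(|t-s|+\tau).
\]
By the Arzel\`a--Ascoli argument \cite[Proposition 3.3.1]{AGS}, along a subsequence $\nu_t^n\to\nu_t$ narrowly for every $t$. The limit is $W_2$-Lipschitz and satisfies (iii). Theorem \ref{static} gives $\gamma_{\nu^n_t}\to\gamma_t$ for every $t$.

Define $\pi^n$ by
\[
\int g\,d\pi^n=\int_0^T\Ex\,g(t,X_0,X^n_t,Y^n_t)\,dt.
\]
Its $(t,x)$-marginal is $\sigma_{h_0}dt$, and its $(t,\hat x,y)$-marginal converges to $\gamma_t\,dt$. So the $\pi^n$ are tight, and a subsequence converges narrowly to a measure $\pi$ satisfying (i).

\emph{Step 3: the equation.} Let $\phi$ be smooth with compact support in $[0,T)\times\R^3\times\R^3$. By Taylor's formula and \eqref{incr},
\begin{multline*}
\phi((k+1)\tau,X_0,Y_{k+1})-\phi(k\tau,X_0,Y_k)\\
=\int_{k\tau}^{(k+1)\tau}\big[\partial_t\phi+J(Y_k-X_k)\cdot\nabla_y\phi\big](t,X_0,Y_k)\,dt+O\big(\tau^2(1+V^2)\big).
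\end{multline*}
Sum over $k$ and take expectations. This gives \eqref{master} for $\pi^n$, up to an error $O(\tau)$. The integrand is continuous and bounded on the closed set $\{|\hat x'|\le a\}$, which carries every $\pi^n$. So we may let $n\to\infty$. The other test functions in (ii) are reached by approximation, using (i) and the density of $C_c^\infty$ in $L^1(\sigma_{h_0})$.

\emph{Step 4: densities.} Assume the hypotheses of (iv), and put $\mu_0=\nu_0$. If $\mu_k$ is absolutely continuous, then $X_k=\nabla R_{\mu_k}(Y_k)$ almost surely, with $R_{\mu_k}$ as in \eqref{R}. So \eqref{step} reads
\[
Y_{k+1}=S_k(Y_k),\qquad S_k=e^{\tau J}(\id-\tau J\nabla R_{\mu_k}),
\]
and $S_{k\sharp}\Leb^3\le\Leb^3$ by Lemma \ref{volume}. By induction, every $\mu_k$ is absolutely continuous and $\Ex[w(X_0)g(Y_k)]\le m\int g$ for all Borel $g\ge0$. Hence
\[
\int w(x)g(t,y)\,d\pi^n\le m\int g\,d\Leb^4\qquad\text{for all nonnegative }g\in C_c([0,T]\times\R^3).
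\]
The left side converges to $\int wg\,d\pi$. Indeed, $\pi^n$ and $\pi$ all have the same $x$-marginal, so we can approximate $w$ in $L^1(\sigma_{h_0})$ by continuous functions with an error independent of $n$. This proves (iv).
\end{proof}

\section{Existence of weak Lagrangian solutions}

\subsection{Definitions and main result}

\begin{defn}
A pair $(h_0,P_0)$ is \emph{admissible} if, for some $H_0>0$:
\begin{enumerate}[(i)]
\item $h_0\in W^{1,\infty}(\Omega_2)$, $0\le h_0\le H_0$ and $\int h_0=1$;
\item $P_0\in W^{1,\infty}(\Omega_{H_0})$ is convex and $-\frac1\delta\le\partial_3P_0\le-\delta$;
\item $P_0(x',h_0(x'))=Q(x')$ on $\Omega_2$.
\end{enumerate}
\end{defn}

\begin{defn}\label{weak}
Let $T,H>0$. Let $h$, $P$ and a Borel map $F:[0,T]\times\Omega_{h_0}\to\Omega_H$ satisfy, for every $r\in[1,\infty)$,
\begin{gather*}
h\in L^\infty([0,T];W^{1,\infty}(\Omega_2))\cap C([0,T]\times\bar\Omega_2),\\
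P\in L^\infty([0,T];W^{1,\infty}(\Omega_H))\cap C([0,T];W^{1,r}(\Omega_H)),\qquad F\in C([0,T];L^r(\Omega_{h_0})).
\end{gather*}
The triple $(h,P,F)$ is a \emph{weak Lagrangian solution} with data $(h_0,P_0)$ if:
\begin{enumerate}[(i)]
\item $h(0,\cdot)=h_0$, and $P(0,\cdot)=P_0$ on $\Omega_{h_0}\cup\{x_3=0\}$;
\item for every $t$, $P_t$ is convex, $0\le h_t<H$, $\int h_t=1$ and $P_t(x',h_t(x'))=Q(x')$;
\item $F_0=\id$ a.e., and $F_{t\sharp}\sigma_{h_0}=\sigma_{h_t}$ for every $t$;
\item there is a Borel map $F^*:\{(t,x):x\in\Omega_{h_t}\}\to\Omega_H$ such that, for every $t$, $F_t^*\circ F_t=\id$ a.e.\ in $\Omega_{h_0}$ and $F_t\circ F_t^*=\id$ a.e.\ in $\Omega_{h_t}$;
\item the function $Z(t,x)=\nabla P_t(F_t(x))$ satisfies, for all $\varphi\in C_c^1([0,T)\times\Omega_H)$,
\[
\int_0^T\!\!\int_{\Omega_{h_0}}\big[Z\,\partial_t\varphi+J(Z-F)\varphi\big]\,dx\,dt+\int_{\Omega_{h_0}}\nabla P_0(x)\,\varphi(0,x)\,dx=0.
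\]
\end{enumerate}
\end{defn}

\begin{thm}\label{main1}
Let $T>0$, let $(h_0,P_0)$ be admissible, and suppose that $\nu_0=\nabla P_{0\sharp}\sigma_{h_0}$ is absolutely continuous. Put $L=\|\nabla P_0\|_{L^\infty}$, and let
\begin{equation}\label{H}
H>\frac1A+\frac d\delta\big(L+a(T+1)\big).
\end{equation}
Then there is a weak Lagrangian solution on $[0,T]\times\Omega_H$ with data $(h_0,P_0)$. After a change on a null set, $Z(\cdot,x)\in W^{1,\infty}([0,T];\R^3)$ and $Z(0,x)=\nabla P_0(x)$ for a.e.\ $x\in\Omega_{h_0}$, and
\[
\partial_tZ=J(Z-F)\qquad\text{a.e. in }[0,T]\times\Omega_{h_0}.
\]
The dual density $\nabla P_{t\sharp}\sigma_{h_t}$ has the same $L^q$ norm as $\nu_0$, for all $t$ and all $q\in[1,\infty]$.
\end{thm}

\begin{rem}
In \cite[Theorem 3.9]{Ch} it is assumed that $\nu_0\in L^q$ for some $q>1$ and, in the arXiv version, that
\[
H>\frac2A+\frac{2d}\delta\big(LT+a(T+2)+2\big).
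\]
The proof there uses this inequality with $L$ in place of $LT$. In that form it implies \eqref{H} for every $T$. As printed it implies \eqref{H} for $T\ge\frac12$.

The factor $T$ must be a misprint, since for small $T$ the printed bound does not even ensure $h_0<H$. To see this, take $P_0=P_{\nu_0}$, where $\nu_0$ is a fixed compactly supported density translated so far that $\partial_1p\ge\lambda$ in $\Omega_{h_0}$, with $L=O(\lambda)$. Almost every line in the $x_1$ direction meets $\Omega_{h_0}$ in length at most $\sup h_0/(\delta\lambda)$. So $(\sup h_0)^2\ge\delta\lambda/d$, whereas for $T=1/\lambda$ the printed bound remains finite as $\lambda\to\infty$.
\end{rem}

\subsection{The flow in dual space}

We use Ambrosio's theorem \cite{A} in the following form. See also \cite[Section 2.3]{CF} for (a) and (b).

\begin{thm}[Ambrosio]\label{amb}
Let $b\in L^1([0,T];BV_{\rm loc}(\R^3;\R^3))$ be bounded, with $\nabla\cdot b_t=0$. There are Borel maps $\Phi,\Phi^*:[0,T]\times\R^3\to\R^3$ such that:
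\begin{enumerate}[(a)]
\item for a.e.\ $y$, we have $\Phi_t(y)=y+\int_0^tb_s(\Phi_s(y))\,ds$ for all $t$;
\item for every $t$, the maps $\Phi_t$ and $\Phi_t^*$ preserve $\Leb^3$ and are a.e.\ inverse to each other;
\item if $f$ is bounded with compact support, then $\Phi_{t\sharp}f$ is the only bounded distributional solution of $\partial_t\mu+\nabla\cdot(b\mu)=0$ with initial value $f$.
\end{enumerate}
\end{thm}

Let the data be as in Theorem \ref{main1}. The supremum of the tangent planes of $P_0$ extends $P_0$ to a potential with height $h_0$ and dual measure $\nu_0$. Normalizing it changes nothing on $\{x_3\le h_0\}$, a set which contains $\Omega_{h_0}\cup\{x_3=0\}$. So we may assume that $P_0=P_{\nu_0}$.

Take $\nu_t,P_t,h_t,\gamma_t$ and $\pi$ from Theorem \ref{scheme}, and put $D=L+aT$. Every $\nu_t$ is supported in $\Lambda_D$, so Corollary \ref{bounded} applies with our $H$. It gives the regularity of $h$ and $P$ required in Definition \ref{weak}, and properties (i) and (ii) hold. It also shows that $R_t=R_{\nu_t}$ is continuous in $t$, uniformly on $\R^3$.

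Choose $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-D,D]$, and set
\[
b_t(y)=J\big(\chi(|y'|)\,y-\nabla R_t(y)\big).
\]
This field is bounded and divergence free. It is in $BV_{\rm loc}$ uniformly in $t$, because the $R_t$ are convex and uniformly Lipschitz. Let $\Phi,\Phi^*$ be given by Theorem \ref{amb}.

\begin{prop}\label{transport}
For every $t$ we have $\nu_t=\Phi_{t\sharp}\nu_0$. In particular $\nu_t$ is absolutely continuous, with the same $L^q$ norms as $\nu_0$.
\end{prop}

\begin{proof}
Let $f$ be a finite Borel density of $\nu_0$. Let $w_m$ be the indicator function of $\{x:f(\nabla P_0(x))\le m\}$. Then $\nabla P_{0\sharp}(w_m\sigma_{h_0})=f^m$, where $f^m=f\mathbf 1_{\{f\le m\}}$. By Theorem \ref{scheme}(iv), the $(t,y)$-marginal $\mu^m$ of $w_m(x)\pi$ has density at most $m$.

By Theorem \ref{scheme}(i), $\hat x\in\partial R_t(y)$ and $y\in\Lambda_D$ hold $\pi$-a.e. Since $\mu^m$ is absolutely continuous, $R_t$ is differentiable at $y$ for $\mu^m$-a.e.\ $(t,y)$. Therefore $J(y-\hat x)=b_t(y)$ holds $w_m\pi$-a.e. Now \eqref{master} with $\phi=w_m(x)\zeta(t,y)$ says that $\mu^m$ is a bounded solution of the continuity equation for $b$ with initial value $f^m$. By Theorem \ref{amb}(c),
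\[
\mu^m=\Phi_{t\sharp}f^m\,dt.
\]
Letting $m\to\infty$ gives $\nu_t=\Phi_{t\sharp}\nu_0$ for a.e.\ $t$. Both sides are narrowly continuous in $t$, so they agree for every $t$. The last assertion follows from Theorem \ref{amb}(b).
\end{proof}

\subsection{The flow in physical space}

\begin{proof}[Proof of Theorem \ref{main1}]
Since $\nu_t$ is absolutely continuous, both $y=\nabla P_t(x)$ and $x=\nabla R_t(y)$ hold $\gamma_t$-a.e. So $\nabla P_t$ carries $\sigma_{h_t}$ to $\nu_t$ and has a.e.\ inverse $\nabla R_t$. By Proposition \ref{transport}, $\Phi_t$ carries $\nu_0$ to $\nu_t$ and has a.e.\ inverse $\Phi_t^*$. As in \cite{CF}, define
\[
F_t=\nabla R_t\circ\Phi_t\circ\nabla P_0,\qquad F_t^*=\nabla R_0\circ\Phi_t^*\circ\nabla P_t.
\]
Values outside $\Omega_H$ occur only on a null set for each $t$, and we replace them by a fixed point of $\Omega_H$. These maps are jointly Borel, and (iii) and (iv) of Definition \ref{weak} follow by composition.

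For every $t$ and a.e.\ $x$ we have $\nabla P_t(F_t(x))=\Phi_t(\nabla P_0(x))\in\Lambda_D$. We take $\Phi_t(\nabla P_0(x))$ as our version of $Z(t,x)$. Then $b_t(Z)=J(Z-F)$ for a.e.\ $(t,x)$. Since $\nu_0$ is absolutely continuous, Theorem \ref{amb}(a) gives, for a.e.\ $x\in\Omega_{h_0}$,
\[
Z(t,x)=\nabla P_0(x)+\int_0^tJ\big(Z(s,x)-F(s,x)\big)\,ds\qquad\text{for all }t.
\]
The integrand is bounded. This proves the assertions about $Z$, and an integration by parts in $t$ gives (v).

It remains to prove that $F$ is continuous in time. Let $t_j\to t$. For a.e.\ $x$ we have
\[
Z(t_j,x)\to Z(t,x),\qquad F_{t_j}(x)\in\partial R_{t_j}(Z(t_j,x)),\qquad\partial R_t(Z(t,x))=\{F_t(x)\}.
\]
As $R_{t_j}\to R_t$ uniformly, every cluster point of the bounded sequence $F_{t_j}(x)$ lies in $\partial R_t(Z(t,x))$. So $F_{t_j}\to F_t$ a.e., and hence in $L^r(\Omega_{h_0})$ for every $r<\infty$.
\end{proof}

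\section{Existence of relaxed Lagrangian solutions}

\subsection{Generalized data and main result}

We now allow $\nu_0$ to be singular and to have unbounded support. The graph of $F_t$ is replaced by a coupling $\alpha_t$ of initial and present positions.

\begin{defn}
A pair $(h_0,P_0)$ is called \emph{generalized data} if $P_0$ is a potential, $h_0\in L^2(\Omega_2)$ is nonnegative with $\int h_0=1$, $\nabla P_0\in L^2(\Omega_{h_0})$, and $P_0(x',h_0(x'))=Q(x')$ on $\Omega_2$.
\end{defn}

\begin{defn}\label{relaxed}
Let $P:[0,T]\times\Omega_\infty\to\R$ and $h:[0,T]\times\Omega_2\to\R$ be Borel functions. Let $(\alpha_t)_{0\le t\le T}$ be a Borel family of probability measures on $\Omega_\infty\times\Omega_\infty$. The triple $(P,h,\alpha)$ is a \emph{relaxed Lagrangian solution} with data $(h_0,P_0)$ if:
\begin{enumerate}[(i)]
\item $h(0,\cdot)=h_0$, and $P(0,\cdot)=P_0$ on $\Omega_{h_0}$;
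\item for every $t$, the pair $(h_t,P_t)$ satisfies the conditions imposed on generalized data;
\item for every $t$, the marginals of $\alpha_t$ are $\sigma_{h_0}$ and $\sigma_{h_t}$, and $\alpha_0=(\id\times\id)_\sharp\sigma_{h_0}$;
\item for all $\xi\in C_c^1(\R^3)$ and $\psi\in C_c^1([0,T)\times\R^3)$,
\begin{multline*}
\int_0^T\!\!\int\Big[\xi(\nabla P_t(\hat x))\,\partial_t\psi(t,x)+\nabla\xi(\nabla P_t(\hat x))\cdot J\big(\nabla P_t(\hat x)-\hat x\big)\,\psi(t,x)\Big]d\alpha_t(x,\hat x)\,dt\\
+\int_{\Omega_{h_0}}\xi(\nabla P_0(x))\,\psi(0,x)\,dx=0.
\end{multline*}
\end{enumerate}
\end{defn}

The integral in (iv) makes sense because the second marginal of $\alpha_t$ is absolutely continuous.

\begin{thm}\label{main2}
For all generalized data and all $T>0$ there is a relaxed Lagrangian solution $(P,h,\alpha)$ such that $h\in C([0,T];L^2(\Omega_2))$ and
\[
\xi(P,\nabla P)\sigma_h\in C([0,T];L^1(\Omega_\infty))\qquad\text{for every }\xi\in C_b(\R\times\R^3).
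\]
\end{thm}

\subsection{Measure-valued solutions of the dual equation}

For singular $\nu_t$, the term $\nabla P_t^*(y)$ in \eqref{dual} is interpreted as the barycenter $\bar\gamma_t(y)$ of the conditional law of $\gamma_t$ given $y$.

\begin{cor}\label{dualsol}
Let $\nu_0\in\Pt(\Lambda)$. The $W_2$-Lipschitz curve of Theorem \ref{scheme} is a distributional solution of
\[
\partial_t\nu+\nabla\cdot\big(\nu J(y-\bar\gamma_t(y))\big)=0,\qquad\nu|_{t=0}=\nu_0,
\]
and $(h_t,\gamma_t)$ is the minimizer of $E_{\nu_t}$ for every $t$.
\end{cor}

\begin{proof}
Take $\phi=\zeta(t,y)$ in \eqref{master} and use Theorem \ref{scheme}(i). Minimality is Lemma \ref{unique}.
\end{proof}

\subsection{Construction of the relaxed solution}

\begin{proof}[Proof of Theorem \ref{main2}]
The potential $P_0$ has height $h_0$, and its dual measure $\nu_0$ belongs to $\Pt(\Lambda)$. By Lemma \ref{normal} and Theorem \ref{static}, it agrees with $P_{\nu_0}$ on $\{x_3\le h_0\}$. Take $P_t$, $h_t$ and $\pi$ from Theorem \ref{scheme}. Then (i) and (ii) of Definition \ref{relaxed} hold, by Lemma \ref{height} and the identity $\int_{\Omega_{h_t}}|\nabla P_t|^2=M_2(\nu_t)$. Since $\nu_t$ is $W_2$-continuous, Theorem \ref{static} gives the asserted continuity in time. It also shows that $P$ and $h$ are Borel.

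Disintegrate the $(t,x,\hat x)$-marginal of $\pi$ as $\alpha_t\,dt$. By Theorem \ref{scheme}(i), $\alpha_t$ has marginals $\sigma_{h_0}$ and $\sigma_{h_t}$ for all $t$ outside a Borel null set. On that set put $\alpha_t=\sigma_{h_0}\otimes\sigma_{h_t}$, and finally put $\alpha_0=(\id\times\id)_\sharp\sigma_{h_0}$. This gives (iii) and does not change the measure $\alpha_t\,dt$.

By Theorem \ref{scheme}(i) again, $y=\nabla P_t(\hat x)$ holds $\pi$-a.e. So (iv) is exactly \eqref{master} with $\phi=\psi(t,x)\xi(y)$.
\end{proof}

\end{document}
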